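\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\abs}[1]{{\lvert #1\rvert}}
\DeclareMathOperator{\sgn}{sgn}

\title[Harmonic sums over posets]{Harmonic sums over posets, Schur multiple
zeta values and multiple integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Yamamoto's integral expression of multiple harmonic sums and
zeta-star values to sums over the $P$-partitions of any finite poset, with
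arbitrary exponents. The differential form is unchanged, and the domain
becomes an explicit signed region cut out by monomial inequalities.
In particular, every Schur multiple zeta value has such an expression,
with multiplicities $\pm1$. Earlier expressions required the entries to be
constant on diagonals. For the harmonic sums, we prove that neither the
nonlinear inequalities nor the signs can be avoided. In fact, for generic
exponents, ribbons are the only connected posets whose sums are integrals
of 2-labeled posets of the same weight.
\end{abstract}

\maketitle

\section{Integral expression of harmonic sums over posets}

Let $P$ be a partial order $\prec$ on $\{1,\ldots,n\}$. Following Stanley
\cite{S}, up to conventions, we call $m\in(\Z_{\geq1})^n$ a
\emph{$P$-partition} if
\[
i\prec j\ \Longrightarrow\
\begin{cases} m_i<m_j & (i<j),\\ m_i\leq m_j & (i>j).\end{cases}
\]
Let $\chi_P$ be the characteristic function of the set of $P$-partitions.
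For an index $\bk=(k_1,\ldots,k_n)$ of positive integers, of weight
$\abs{\bk}=k_1+\cdots+k_n$, we study the sums
\[
s_{P,\bk}(N)=\sum_{m\,:\,m_1=N}\frac{\chi_P(m)}{m_1^{k_1}\cdots m_n^{k_n}},
\qquad
\zeta_P(\bk)=\sum_{N=1}^\infty s_{P,\bk}(N).
\]
We always assume the following, which is necessary for convergence:
\begin{equation}\label{eq:conv}
k_j\geq2\quad\text{for every maximal element $j\neq1$ of $P$.}
\end{equation}
The chain $n\prec\cdots\prec1$ gives the finite multiple harmonic sum
$s_\bk(N)$, taken over $N=m_1\geq\cdots\geq m_n\geq1$, and the multiple
zeta-star value $\zeta^\star(\bk)$. The chain $1\prec\cdots\prec n$ gives the
multiple zeta value (MZV) $\zeta(k_n,\ldots,k_1)$. Skew Young diagrams give
the Schur MZVs of Nakasuji, Phuksuwan and Yamasaki \cite{NPY}.

For each $j$, take $k_j$ variables
\[
0<t_{j,1}<\cdots<t_{j,k_j}<1,\qquad a_j:=t_{j,1},\quad b_j:=t_{j,k_j},
\]
and let $U\subset(0,1)^{\abs{\bk}}$ be the domain so defined.
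With $\omega_0(t)=dt/t$ and $\omega_1(t)=dt/(1-t)$, put
\[
\Omega_j=\prod_{h=2}^{k_j}\omega_0(t_{j,h}),\qquad
\eta_N=a_1^{N-1}da_1\,\Omega_1\prod_{j=2}^n\omega_1(a_j)\,\Omega_j .
\]
We regard these forms as positive measures. The symbol $[A]$ is $1$ if the
statement $A$ holds and $0$ otherwise. Yamamoto's theorem then reads as
follows.

\begin{thm}[{\cite[Theorem 1.2]{Y}}]\label{thm:Y}
For $N\geq1$,
\[
s_\bk(N)=\int_U\prod_{j=2}^n[a_j<b_{j-1}]\ \eta_N .
\]
\end{thm}

The resulting expression of $\zeta^\star(\bk)$ was extended to anti-hooks by
Kaneko and Yamamoto \cite{KY}, and to ribbons in \cite{NPY}. Hirose, Murahara
and Onozuka \cite{HMO} extended it to all skew shapes, under the hypothesis
that the index is constant on each diagonal. The discrete version \cite{Y2}
and the cyclic version \cite{FLY} of their theorem make the same hypothesis.
Of course, any $\zeta_P(\bk)$ can be split into MZVs of various depths.
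The content of these theorems is that one differential form, with one factor
$\omega_1$ for each summation variable, is enough.

We show that this remains true for every $P$ and every $\bk$. To describe the
domain, call a map $\pi\colon\{2,\ldots,n\}\to\Z$ with $0\leq\pi(j)<j$ a
\emph{forest}. We identify it with the partial order generated by
$\pi(j)\prec j$ for $\pi(j)\neq0$. With the conventions $m_0=0$ and
$m_\infty=\infty$, used throughout, we have
\[
\chi_\pi(m)=\prod_{j=2}^n[m_{\pi(j)}<m_j].
\]
The next lemma is a form of the no-broken-circuit basis of Varchenko and
Gel'fand \cite{VG} for the braid arrangement. We include a proof because we
need the explicit expansion.

\begin{lem}\label{lem:basis}
The functions $\chi_\pi$ form a basis of the space spanned by the
$\chi_\sigma$, where $\sigma$ runs over the total orders on $\{1,\ldots,n\}$.
For every $P$, there are unique integers $c_P(\pi)$ such that
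$\chi_P=\sum_\pi c_P(\pi)\chi_\pi$.
\end{lem}

\begin{proof}
Each $m$ is a $\sigma$-partition for exactly one $\sigma$: sort the elements
$i$ by increasing $m_i$, and break ties by decreasing $i$. Hence the
$\chi_\sigma$ are linearly independent, and $\chi_P$ is the sum of
$\chi_\sigma$ over the total orders extending $P$.

Fix $\sigma$. For $j\geq2$, let $l(j)$ and $u(j)$ be the predecessor and the
successor of $j$ in the restriction of $\sigma$ to $\{1,\ldots,j\}$. Put
$l(j)=0$ or $u(j)=\infty$ if there is none. Then
\begin{equation}\label{eq:lu}
\chi_\sigma=\prod_{j=2}^n[m_{l(j)}<m_j\leq m_{u(j)}]
=\prod_{j=2}^n\bigl([m_{l(j)}<m_j]-[m_{u(j)}<m_j]\bigr).
\end{equation}
The second equality holds because $m_{l(j)}\leq m_{u(j)}$ whenever the
factors before the $j$-th are all $1$. Thus the $n!$ functions $\chi_\sigma$
are integral combinations of the $n!$ functions $\chi_\pi$, and the lemma
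follows.
\end{proof}

We now define a step function on $U$ by
\begin{equation}\label{eq:W}
W_P=\sum_\pi c_P(\pi)W_\pi,\qquad
W_\pi=\prod_{i=1}^n\Bigl[\,b_i\leq\prod_{j\,:\,\pi(j)=i}a_j\Bigr].
\end{equation}
As a function of the $a_j$ and $b_j$, it does not depend on $\bk$.

\begin{thm}\label{thm:main}
For every $P$, every $\bk$ satisfying \eqref{eq:conv} and every $N\geq1$,
\[
s_{P,\bk}(N)=\int_U W_P\,\eta_N ,
\]
and both sides converge absolutely.
\end{thm}

\begin{rem}
By the proof of Lemma \ref{lem:basis}, $W_P$ is the sum, over the total
orders $\sigma$ extending $P$, of
\begin{equation}\label{eq:Wlu}
W_\sigma=\sum_{\pi\,:\,\pi(j)\in\{l(j),u(j)\}}\sgn(\pi)W_\pi,
\qquad \sgn(\pi)=(-1)^{\#\{j\,:\,\pi(j)=u(j)\}}.
\end{equation}
Here the choice $\pi(j)=\infty$ is excluded. For $n\prec\cdots\prec1$ we have
$l(j)=0$ and $u(j)=j-1$, so $W_\sigma=\prod_j(1-[b_{j-1}\leq a_j])$. This is
Theorem \ref{thm:Y}. In \S2 we compute $W_P$ for skew shapes and recover the
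theorem of \cite{HMO}. In \S3 we show that both the products and the signs in
\eqref{eq:W} are needed.
\end{rem}

The integrals of the individual $W_\pi$ may diverge when some $k_j$ is $1$.
To control the cancellation between them, we use a criterion obtained by the
usual decomposition into sectors.

\begin{lem}\label{lem:cone}
Let $C\subset(\R_{\geq0})^d$ be a closed convex polyhedral cone of dimension
$d$, and let $B\subset\{1,\ldots,d\}$. Suppose that
\[
\dim\{v\in C\mid v_i=0\text{ for all }i\in S\}<d-\#S
\]
for every nonempty $S\subset B$. Then
$\int_Ce^{-\varepsilon\sum v_i}\prod_{i\in B}v_i^{-1}\,dv<\infty$ for all
$\varepsilon>0$.
\end{lem}

\begin{proof}
After triangulating $C$, it suffices to integrate over the points
$v=\sum z_he_h$ with $z_1>\cdots>z_d>0$, where $e_1,\ldots,e_d\in C$ are
linearly independent. Let $h(i)$ be the least $h$ such that the $i$-th
coordinate of $e_h$ is positive. Then $v_i$ is at least a positive constant
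times $z_{h(i)}$. Put $S_h=\{i\in B\mid h(i)\geq h\}$. The coordinates in
$S_h$ vanish on $e_1,\ldots,e_{h-1}$, so the hypothesis gives
$\#S_h\leq d-h$. Integrating $\prod_{i\in B}z_{h(i)}^{-1}$ successively in
$z_d,\ldots,z_2$, we meet $z_h$ with the exponent $d-h-\#S_h\geq0$ at each
step. The same holds for $z_1$, and the exponential factor makes the last
integral converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{eq:conv} passes to every total order extending $P$. So we may
assume that $P=\sigma$ is a total order.

\emph{Convergence.}
Use the coordinates $v_{j,h}=-\log t_{j,h}$, and write $\alpha_j=-\log a_j$
and $\beta_j=-\log b_j$. On $U$ we have $v_{j,h}\leq\alpha_j$. Since
$(e^\alpha-1)^{-1}\leq e^{-\alpha/2}/\alpha$, there is $\varepsilon>0$ such
that
\[
\eta_N\leq e^{-\varepsilon\sum v_{j,h}}\,(\alpha_2\cdots\alpha_n)^{-1}\,dv .
\]
Consider the hyperplanes $v_{j,h}=0$, $v_{j,h}=v_{j,h+1}$ and
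$\beta_i=\sum_{j\in J}\alpha_j$, where $J\subset\{i+1,\ldots,n\}$. They cut
$U$ into chambers, on each of which $W_\sigma$ is constant. Let $C$ be the
closure of a chamber on which $W_\sigma\neq0$. We check the hypothesis of
Lemma \ref{lem:cone} for the coordinates $\alpha_2,\ldots,\alpha_n$.

Suppose that it fails for a nonempty $S\subset\{2,\ldots,n\}$, and let $E$ be
the subspace $\{\alpha_j=0\ (j\in S)\}$. Then we can choose $v^0\in C\cap E$
lying only on those of our hyperplanes which contain $E$. In particular, all
coordinates of $v^0$ other than the $\alpha_j$ with $j\in S$ are positive.
Since $\beta_j\leq\alpha_j$, this forces $k_j=1$ for $j\in S$. By
\eqref{eq:conv}, the greatest element of $\sigma$ is not in $S$.

Call a forest $\pi$ \emph{bad} if $\pi(j)\in S$ for some $j\notin S$. If $\pi$
is not bad, define $\pi'$ by replacing $\pi(j)$ with $0$ whenever $j\in S$ and
$\pi(j)\notin S$. At the points of $U$ near $v^0$, we have $W_\pi=0$ if $\pi$
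is bad, and $W_\pi=W_{\pi'}$ otherwise. Indeed, for $i\in S$ the inequality
$\beta_i\geq\sum_{j\in J}\alpha_j$ fails there unless $J\subset S$. For
$i\notin S$, it is unaffected by deleting the terms with $j\in S$.

The same rule holds on the side of series. Given $m$, let $m'$ be obtained by
adding a sufficiently large integer to all $m_j$ with $j\in S$. Then
$\chi_\pi(m')=0$ if $\pi$ is bad, and $\chi_\pi(m')=\chi_{\pi'}(m)$ otherwise.
But $\chi_\sigma(m')=0$, because $S$ is nonempty and omits the greatest
element. Hence
\[
\sum_{\pi\text{ not bad}}c_\sigma(\pi)\chi_{\pi'}=0 .
\]
By the linear independence in Lemma \ref{lem:basis}, the same relation holds
for the $W_{\pi'}$. So $W_\sigma$ vanishes near $v^0$, contrary to the choice
of $C$. This proves $\int_U\abs{W_\sigma}\eta_N<\infty$.

\emph{Evaluation.}
As in \cite{Y}, we integrate one group of variables at a time, using
\begin{equation}\label{eq:step}
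\int[b_r\leq A]\,a_r^{m-1}da_r\,\Omega_r=\frac{A^m}{m^{k_r}}
\qquad(0<A\leq1,\ m\geq1).
\end{equation}
For $1\leq r\leq n$, put
\[
L_r=\sum_\pi\sgn(\pi)\prod_{j>r,\ \pi(j)<r}a_j^{m_{\pi(j)}}\
\prod_{i\geq r}\Bigl[\,b_i\leq\prod_{j\,:\,\pi(j)=i}a_j\Bigr].
\]
The sum and the sign are as in \eqref{eq:Wlu}, except that $\pi(j)$ is chosen
only for $j>r$. Define
\[
Z_r=\sum_{m_1,\ldots,m_r}\frac{1}{m_1^{k_1}\cdots m_{r-1}^{k_{r-1}}}
\int L_r\,a_r^{m_r-1}da_r\,\Omega_r\prod_{j>r}\omega_1(a_j)\,\Omega_j ,
\]
where $m_1=N$ and $m_{l(j)}<m_j\leq m_{u(j)}$ for $2\leq j\leq r$. Let
$\overline Z_r$ be the same expression with $\abs{L_r}$ in place of $L_r$.
Since $L_1=W_\sigma$ and $L_n=1$, we have $Z_1=\int_UW_\sigma\eta_N$ and
$Z_n=s_{\sigma,\bk}(N)$.

Let $r<n$, and write $p=m_{l(r+1)}$ and $q=m_{u(r+1)}$, so that $p\leq q$.
Apply \eqref{eq:step} and then sum over the choices of $\pi(r+1)$. With
$a^\infty=0$, this gives
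\begin{align*}
\frac1{1-a_{r+1}}\int L_r\,a_r^{m_r-1}da_r\,\Omega_r
&=\frac{L_{r+1}}{m_r^{k_r}}\cdot\frac{a_{r+1}^p-a_{r+1}^q}{1-a_{r+1}}\\
&=\frac{L_{r+1}}{m_r^{k_r}}\sum_{p<m_{r+1}\leq q}a_{r+1}^{m_{r+1}-1}.
\end{align*}
The last sum has positive terms, so taking absolute values gives
$\overline Z_{r+1}\leq\overline Z_r$. Thus all $\overline Z_r$ are finite, and
$Z_r=Z_{r+1}$ by Fubini's theorem.
\end{proof}

\begin{crl}\label{cor:zeta}
If $k_j\geq2$ for every maximal element $j$ of $P$, then
\[
\zeta_P(\bk)=\int_UW_P\prod_{j=1}^n\omega_1(a_j)\,\Omega_j ,
\]
and the integral converges absolutely.
\end{crl}

\begin{proof}
The proof of convergence now applies also to sets $S$ containing $1$.
Hence we may sum over $N$ under the integral sign.
\end{proof}

\begin{exa}
The order $2\prec1\prec3$ means $m_2\leq m_1<m_3$. Here
$W_P=[b_1\leq a_3]-[b_1\leq a_2a_3]$. For $\bk=(1,1,2)$, we obtain
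\[
\zeta(2,1,1)+\zeta(2,2)=\int_{t_2t_3<t_1<t_3<t_4}
\frac{dt_1}{1-t_1}\frac{dt_2}{1-t_2}\frac{dt_3}{1-t_3}\frac{dt_4}{t_4},
\]
where all variables lie in $(0,1)$.
\end{exa}

\begin{rem}
Theorem \ref{thm:main} and Corollary \ref{cor:zeta} also hold for complex
exponents with $\operatorname{Re}k_j>1$ for all $j$. One keeps only the
variables $a_j<b_j$ and puts
\[
\Omega_j=\frac{(\log(b_j/a_j))^{k_j-2}}{\Gamma(k_j-1)}\,\frac{db_j}{b_j}.
\]
The measures then have finite total variation and \eqref{eq:step} still
holds, so the same evaluation applies.
\end{rem}

\section{Multiple integrals associated with skew Young diagrams}

Let $D$ be a connected skew Young diagram with $n$ boxes. (Disconnected
diagrams give products.) Let $D_1,\ldots,D_r$ be its diagonals, from the upper
right to the lower left. Number the boxes diagonal by diagonal, from top to
bottom within each diagonal. We order them so that each box precedes its right
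and lower neighbors. The $D$-partitions are then the semistandard tableaux of
shape $D$, and $\zeta_D(\bk)$ is the Schur MZV. In $s_{D,\bk}(N)$, the upper
right box has the entry $N$.

Fix $g<r$, and let $A_1,\ldots,A_d$ be the variables $a_j$ with
$j\in D_{g+1}$, from top to bottom. Denote by $B_{e-1}$ the variable $b_i$ of
the box above the $e$-th box of $D_{g+1}$, and by $B_e$ that of the box to its
right. This notation is consistent, and it accounts for all boxes of $D_g$.
Only the two extreme boxes can be missing from $D$, and in that case we put
$B_0=0$ or $B_d=1$. Define
\begin{equation}\label{eq:wg}
w_g=\sum_{\epsilon\in\{0,1\}^d}(-1)^{\epsilon_1+\cdots+\epsilon_d}
\prod_{e=0}^d\bigl[B_e\leq A_e^{\epsilon_e}A_{e+1}^{1-\epsilon_{e+1}}\bigr],
\end{equation}
where the factors involving $A_0$ and $A_{d+1}$ are read as $1$.

\begin{thm}\label{thm:Schur}
We have $W_D=w_1\cdots w_{r-1}$, and this function takes only the values $0$,
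$1$ and $-1$. Hence, with $\Delta^\pm=\{t\in U\mid W_D=\pm1\}$,
\[
s_{D,\bk}(N)=\int_{\Delta^+}\eta_N-\int_{\Delta^-}\eta_N
\]
for every $\bk$ satisfying \eqref{eq:conv}. The corresponding formula holds
for every convergent Schur MZV $\zeta_D(\bk)$.
\end{thm}

\begin{proof}
Let $l(j)$ be the box above $j$ and $u(j)$ the box to its right, with the
values $0$ and $\infty$ if they are missing. If both exist, then so does the
box $i$ to the upper right of $j$, and the conditions on earlier boxes give
$m_{l(j)}\leq m_i<m_{u(j)}$. Therefore \eqref{eq:lu} holds for $D$, and so does
\eqref{eq:Wlu}. Since $l$ and $u$ send each diagonal to the previous one, the
sum \eqref{eq:Wlu} factors as $w_1\cdots w_{r-1}$.

For $1\leq f\leq d$, truncate \eqref{eq:wg} by keeping only
$\epsilon_1,\ldots,\epsilon_f$ and the factors with $e<f$. Let $x_f$ and $y_f$
be the parts of this sum with $\epsilon_f=0$ and $\epsilon_f=1$. Then
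$(x_1,y_1)=([B_0\leq A_1],-1)$ and
\begin{align*}
x_{f+1}&=x_f[B_f\leq A_{f+1}]+y_f[B_f\leq A_fA_{f+1}],\\
y_{f+1}&=-x_f-y_f[B_f\leq A_f].
\end{align*}
The inequality $B_f\leq A_fA_{f+1}$ implies the other two. So each step sends
$(x,y)$ to one of
\[
(x+y,-x-y),\quad(x,-x-y),\quad(x,-x),\quad(0,-x-y),\quad(0,-x).
\]
All five maps preserve the condition $x,y,x+y\in\{0,\pm1\}$. Hence
$w_g=x_d+y_d[B_d\leq A_d]$ lies in $\{0,\pm1\}$.
\end{proof}

\begin{exa}\label{exa:square}
For the square with the index
$\begin{array}{|c|c|}\hline k_2&k_1\\ \hline k_4&k_3\\ \hline\end{array}$\,,
where $k_3\geq2$, we have
\begin{align*}
\Delta^+&=\{a_2a_3<b_1\leq a_3,\quad b_2\leq a_4<b_3\},\\
\Delta^-&=\{a_2a_3<b_1\leq a_3,\quad b_3\leq a_4<b_2\}.
\end{align*}
\end{exa}

When the index is constant on diagonals, $\eta_N$ has extra symmetries, and
these cancel both the products and the signs. Summed over $N$, the following
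statement is the theorem of \cite{HMO}. The use of determinants is modeled on
that paper.

\begin{crl}\label{cor:HMO}
If $\bk$ is constant on each diagonal, then $s_{D,\bk}(N)$ is the integral of
$\eta_N$ over the domain in $(0,1)^{\abs{\bk}}$ defined by
\begin{equation}\label{eq:HMO}
t_{j,h}<t_{j,h+1}<t_{j',h},\qquad b_{l(j)}<a_j<b_{u(j)}.
\end{equation}
Here $j'$ is the box following $j$ on its diagonal, and inequalities involving
missing boxes are omitted.
\end{crl}

\begin{proof}
For fixed $g$ and $h$, call the tuple $(t_{j,h})_{j\in D_g}$ a \emph{layer}.
Let $T_1,\ldots,T_s$ be the layers in the lexicographic order of $(g,h)$. The
first and the last have one entry each. Extended by zero outside $U$, the
function $W_D$ is a product $\prod_{p<s}K_p(T_p,T_{p+1})$. Each $K_p$ is either
$\prod_e[T_{p,e}<T_{p+1,e}]$ or some $w_g$. Put
\[
K_p^-(T,T')=\sum_\tau\sgn(\tau)K_p(T,\tau T'),
\]
where $\tau$ runs over the permutations of the entries of $T'$.

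In the first case, $K_p^-=\det([T_e<T'_f])_{e,f}$. In the second case, a term
of \eqref{eq:wg} with $(\epsilon_e,\epsilon_{e+1})=(1,0)$ is symmetric in $A_e$
and $A_{e+1}$, so it contributes nothing to $K_p^-$. The same is true of the
corresponding term in the expansion of
$\prod_e([B_{e-1}\leq A_e]-[B_e\leq A_e])$. The remaining terms of the two sums
agree. Hence
\[
K_p^-=\det\bigl([B_{e-1}\leq A_f]-[B_e\leq A_f]\bigr)_{e,f}.
\]
Up to sign, this is the determinant with rows
$(1,[B_e\leq A_1],\ldots,[B_e\leq A_d])$ for $0\leq e\leq d$. So in both cases
$K_p^-$ is also alternating in its first argument. If both layers are
increasing, then, outside a null set, the determinant is $1$ when they
interlace as in \eqref{eq:HMO} and $0$ otherwise.

Now sum $\prod K_p$ over all permutations within the layers, starting from
$T_s$ and going backwards. At each stage, the part already summed is
alternating in the next layer to be permuted. The result is therefore
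$\prod K_p^-$. Since $\eta_N$ is invariant under these permutations,
$\int W_D\eta_N$ equals the integral of $\prod K_p^-$ over the set where all
layers are increasing. This set contains the domain \eqref{eq:HMO}, and the
assertion follows.
\end{proof}

\section{Limits of 2-labeled posets}

A \emph{2-labeled poset} \cite{Y} is a finite poset $X$ with a map
$\delta\colon X\to\{0,1\}$. Its weight is $\#X$ and its depth is
$\#\delta^{-1}(1)$. Let $\Delta(X)$ be the set of strictly increasing maps
$t\colon X\to(0,1)$. After marking an element $x_0$ with $\delta(x_0)=1$, put
\[
I_N(X)=\int_{\Delta(X)}t_{x_0}^{N-1}dt_{x_0}
\prod_{x\neq x_0}\omega_{\delta(x)}(t_x).
\]
We consider only those $X$ for which this is finite for all $N\geq1$. The
integrals in Theorem \ref{thm:Y} and Corollary \ref{cor:HMO} are of this type.
We now show that they are not sufficient for Theorem \ref{thm:main}.

\subsection{Nonlinear inequalities}

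\begin{dfn}
We say that $s_{P,\bk}$ has a \emph{poset expression} if
$s_{P,\bk}(N)=\sum_i\gamma_iI_N(X_i)$ for all $N\geq1$. Here the sum is finite,
the $\gamma_i$ are real constants, the $X_i$ have weight at most $\abs{\bk}$,
and those of weight $\abs{\bk}$ have a common depth.
\end{dfn}

We call $P$ a \emph{ribbon} if the edges of its Hasse diagram are exactly the
pairs $\{j-1,j\}$. These are the connected skew diagrams without a $2\times2$
square.

\begin{thm}\label{thm:converse}
\begin{enumerate}
\item Let $P$ be connected. Suppose that $k_1,\ldots,k_n\geq2$ are distinct,
and that none of them is the sum of two others. Then $s_{P,\bk}$ has a poset
expression if and only if $P$ is a ribbon.
\item For the square of Example \ref{exa:square}, $s_{D,\bk}$ has a poset
expression if and only if $k_2=k_3$.
\end{enumerate}
\end{thm}

By (2) and Corollary \ref{cor:HMO}, an index on a skew diagram with entries at
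least $2$ is constant on diagonals exactly when all its restrictions to
connected skew subdiagrams have poset expressions.

We need two lemmas. For $\bl=(l_1,\ldots,l_r)$ with entries at least $2$, write
\[
s'_\bl(N)=\sum_{N=m_1<\cdots<m_r}\frac1{m_1^{l_1}\cdots m_r^{l_r}}.
\]

\begin{lem}\label{lem:symbol}
Suppose that $s_{P,\bk}$ has a poset expression, and that
$s_{P,\bk}=\sum_{\abs{\bl}\leq\abs{\bk}}\gamma_\bl s_\bl$ with
$\gamma_\bl\in\R$. Then all $\bl$ with $\abs{\bl}=\abs{\bk}$ and
$\gamma_\bl\neq0$ have the same length. The same holds with $s'_\bl$ in place
of $s_\bl$.
\end{lem}

\begin{proof}
For the words $v$ in $0$ and $1$, choose functions $F_v$ on $(0,1)$ with
$F_\varnothing=1$ and $dF_{\epsilon v}=F_v\,\omega_\epsilon$. They are linearly
independent over $\R$. This is known for the polylogarithms \cite{MPH}, and
other constants of integration give a triangular change of basis.

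Let $V_p$ be the span of the $F_v$ with $v$ of length at most $p$. Let
$V_{p,q}$ be spanned by $V_{p-1}$ and the $F_v$ such that $v$ has length $p$
and contains $q$ letters $1$. If $f\in V_{p,q}$, then every primitive of
$f\omega_\epsilon$ lies in $V_{p+1,q+\epsilon}$. By the Leibniz rule and
induction, $V_{p,q}V_{p',q'}\subset V_{p+p',q+q'}$.

Write $I_N(X)=\int_0^1t^{N-1}\rho_X(t)\,dt$. Splitting $\Delta(X)$ into
simplices expresses $\rho_X$ as a sum of products of two iterated integrals,
one from $0$ to $t$ and one from $t$ to $1$. So $\rho_X\in V_{w-1,d-1}$ if $X$
has weight $w$ and depth $d$.

By Theorem \ref{thm:main}, each of $s_\bl$ and $s'_\bl$ equals $I_N(X)$ for an
$X$ whose Hasse diagram is a path starting at $x_0$. The other vertices of the
path carry the word
\[
v(\bl)=0^{l_1-1}\,1\,0^{l_2-1}\cdots1\,0^{l_r-1}.
\]
Its density is obtained by taking successive primitives, so it is
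$\pm F_{v(\bl)}$ modulo $V_{\abs{\bl}-2}$. An integrable function on $(0,1)$ is
determined by its moments. We may thus compare densities modulo
$V_{\abs{\bk}-2}$, and the lemma follows because $\bl\mapsto v(\bl)$ is
injective.
\end{proof}

The second lemma is akin to a theorem of Boussicault and F\'eray \cite{BF} on
the denominators of sums over linear extensions. On real vectors with distinct
coordinates, we let $\chi_P$ denote the characteristic function of the
order-preserving ones. This does not depend on the numbering of $P$.

\begin{lem}\label{lem:edge}
Let $P$ be connected. Suppose that $\chi_P=\sum_\nu f_\nu$ on vectors with
distinct coordinates, where $f_\nu$ depends only on the signs of $m_p-m_q$ for
the edges $\{p,q\}$ of a graph $\Gamma_\nu$ on the set $P$. Then some
$\Gamma_\nu$ is connected. Moreover, every edge of the Hasse diagram of $P$
belongs to some connected $\Gamma_\nu$.
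\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $j$ cover $i$. For a
function $f$, let $\partial f$ be its jump across the hyperplane $m_i=m_j$,
from the side $m_i>m_j$ to the side $m_i<m_j$. This is a function of $n-1$
distinct coordinates. Since $j$ covers $i$, identifying the two elements gives
a connected poset $P'$, and $\partial\chi_P=\chi_{P'}$. If $\{i,j\}$ is not an
edge of $\Gamma_\nu$, then $\partial f_\nu=0$. Otherwise $\partial f_\nu$
depends only on the signs along the contracted graph $\Gamma_\nu/\{i,j\}$. By
induction, one of these contracted graphs is connected. The corresponding
$\Gamma_\nu$ is connected and contains $\{i,j\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Both ``if'' parts follow from Corollary \ref{cor:HMO}.

(1) Since all $k_j\geq2$, every $s_{\pi,\bk}$ converges, and
$s_{P,\bk}=\sum_\pi c_P(\pi)s_{\pi,\bk}$. Suppose that $\pi$ is disconnected.
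Then the components not containing $1$ contribute a constant factor, so
$s_{\pi,\bk}$ is a real combination of the $s'_\bl$ with $\abs{\bl}<\abs{\bk}$.

Let $G$ be the sum of $c_P(\pi)\chi_\pi$ over the connected $\pi$. The value
$G(m)$ depends only on the ordered set partition $(J_1,\ldots,J_r)$ formed by
the level sets of $m$ in increasing order. It vanishes unless $J_1=\{1\}$. Thus
the connected forests contribute
\begin{equation}\label{eq:top}
\sum_{(J_1,\ldots,J_r)}G(J_1,\ldots,J_r)\,s'_{(k(J_1),\ldots,k(J_r))},
\qquad k(J)=\sum_{j\in J}k_j .
\end{equation}
By the hypothesis on $\bk$, an index of length $n$ or $n-1$ comes from at most
one ordered set partition.

Assume that $P$ is not a ribbon. Its Hasse diagram is connected, so it has an
edge not of the form $\{j-1,j\}$. By Lemma \ref{lem:edge}, this edge belongs to
a connected forest $\pi$ with $c_P(\pi)\neq0$. By Lemma \ref{lem:basis}, $G$ is
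then not a multiple of the function $\chi_{1\prec\cdots\prec n}$. So $G$ is a
nonzero constant on the $\sigma$-partitions for some other total order
$\sigma$. This order has consecutive elements $i\prec j$ with $i>j$. Hence
there are $\sigma$-partitions with exactly $n$ distinct values, and others with
exactly $n-1$. Both lengths $n$ and $n-1$ therefore occur in \eqref{eq:top},
and Lemma \ref{lem:symbol} excludes a poset expression.

(2) Put $H(\bl)=s_\bl(1)+\cdots+s_\bl(N)$. Writing the sum over
$m_2<m_4\leq m_3$ as a difference, we get
\[
N^{k_1}s_{D,\bk}(N)=H(k_2)\bigl(\zeta^\star(k_3,k_4)-H(k_3,k_4)\bigr)
-H(k_2,k_4)\bigl(\zeta(k_3)-H(k_3)\bigr).
\]
We expand the products by the rule
\[
H(x)H(y,z)=H(x,y,z)+H(y,x,z)+H(y,z,x)-H(x+y,z)-H(y,x+z).
\]
The result is
\begin{align*}
s_{D,\bk}={}&s_{(k_1,k_2,k_4,k_3)}-s_{(k_1,k_3,k_4,k_2)}
-s_{(k_1,k_2,k_3+k_4)}+s_{(k_1,k_3,k_2+k_4)}\\
&+\zeta^\star(k_3,k_4)\,s_{(k_1,k_2)}-\zeta(k_3)\,s_{(k_1,k_2,k_4)}.
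\end{align*}
If $k_2\neq k_3$, both lengths $4$ and $3$ occur in weight $\abs{\bk}$, and
Lemma \ref{lem:symbol} applies.
\end{proof}

\subsection{Signs}

Theorem \ref{thm:Y} shows that $s_\bk(N)=\int_0^1t^{N-1}d\mu(t)$ for a positive
measure $\mu$. This property fails for general Schur indices. Consequently,
$\Delta^-$ cannot be removed from Theorem \ref{thm:Schur}, even if we allow any
domain and any positive integrand in which $N$ enters through the factor
$a_1^{N-1}$.

\begin{thm}\label{thm:sign}
Let $D$ be the rectangle with $3$ rows and $\nu+1$ columns. Let $\bk$ have the
entry $7$ in the lower right box and $1$ in all other boxes. For all
sufficiently large $\nu$, there is no positive measure $\mu$ on $[0,1]$ such
that $s_{D,\bk}(N)=\int t^{N-1}d\mu(t)$ for all $N\geq1$.
\end{thm}

\begin{proof}
For positive integers $c_1\leq c_2\leq c_3$, consider the semistandard tableaux
of shape $(\nu,\nu,\nu)$ whose entries in row $i$ are at most $c_i$. Let
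$g_\nu(c)$ be the sum of $\prod m^{-1}$ over these tableaux, the product being
taken over all entries. Fixing the last column of $D$, we have
\[
s_{D,\bk}(N)=\sum_{N<L<M}\frac{g_\nu(N,L,M)}{NLM^7}.
\]
Adding the column $(1,2,3)$ on the left shows that $6^\nu g_\nu(N,L,M)$ is
nondecreasing in $\nu$.

Let $h_p$ be the complete symmetric polynomial. The flagged Jacobi--Trudi
formula \cite{W} states that
\[
g_\nu(c)=\det\bigl(h_{\nu-i+j}(1,\tfrac12,\ldots,\tfrac1{c_i})\bigr)_{1\leq i,j\leq3}.
\]
By partial fractions,
$h_p(1,\frac12,\ldots,\frac1c)=\sum_{q=1}^c(-1)^{q-1}\binom cq q^{-p}$ for
$p\geq0$. For $\nu\geq2$, the Cauchy--Binet formula then writes $g_\nu(c)$ as a
finite combination of the powers $(q_1q_2q_3)^{-\nu}$ with $q_1<q_2<q_3$. The
triple $(1,2,3)$ dominates, so for an absolute constant $\gamma$,
\[
\lim_{\nu\to\infty}6^\nu g_\nu(c)
=\gamma\det\Bigl(q^i\binom{c_i}{q}\Bigr)_{1\leq i,q\leq3}
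=c_1c_2c_3\,\varphi(c).
\]
Here $\varphi$ is a polynomial of degree at most $3$. The bounds $(M-2,M-1,M)$
and $(M,M,M)$ define the same tableaux. For the latter, the limit is a constant
times $\binom M1\binom M2\binom M3$, and it equals $1$ when $M=3$. Hence
\begin{equation}\label{eq:phi}
\varphi(M-2,M-1,M)=\frac{M^3-M^2}{108}.
\end{equation}

For $e\geq2$ we can write
$\sum_{M-e<L<M}\varphi(M-e,L,M)=\sum_{p=0}^4Q_p(e)M^p$, where $Q_p$ is a
polynomial of degree at most $4-p$. By monotone convergence,
\[
\lim_{\nu\to\infty}6^\nu s_{D,\bk}(N)
=\sum_{e\geq2}\sum_{p=0}^4\frac{Q_p(e)}{(N+e)^{6-p}}
=\int_0^1t^{N-1}\rho(t)\,dt,
\]
where, with $\lambda=\log(1/t)$,
\[
\rho(t)=\sum_{e\geq2}\sum_{p=0}^4Q_p(e)\,t^e\frac{\lambda^{5-p}}{(5-p)!}.
\]
This series converges in $L^1(0,1)$ by the bound on the degrees. By
\eqref{eq:phi},
\[
\rho(t)=\frac{t^2}{108}\Bigl(\frac{\lambda^2}{2}-\frac{\lambda^3}{6}\Bigr)
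+O(t^3\lambda^5)\qquad(t\to0).
\]
So $\rho$ is negative near $0$. If $\mu$ existed for infinitely many $\nu$, we
would get $\int_0^1f\rho\,dt\geq0$ for every polynomial $f$ that is nonnegative
on $[0,1]$. By the Weierstrass approximation theorem, this is a contradiction.
\end{proof}

\subsection{Zeta values}

For the values $\zeta_P(\bk)$, the obstruction is visible already in weight
$5$. Take $\bk=(1,1,2,1)$ in Example \ref{exa:square}. Sorting the tableaux by
the order of their entries and using the sum formula for MZVs, we find
\begin{align*}
\zeta_D(\bk)&=2\zeta(2,1,1,1)+\zeta(2,1,2)+\zeta(2,2,1)+\zeta(3,1,1)+\zeta(3,2)\\
&=3\zeta(5)+\zeta(3,2).
\end{align*}
This lies strictly between $3\zeta(5)$ and $4\zeta(5)$. On the other hand, a
convergent integral $I(X)=\int_{\Delta(X)}\prod_x\omega_{\delta(x)}(t_x)$ is a
sum of MZVs with the weight and depth of $X$ \cite[Corollary 2.4]{Y}. In weight
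$5$ and depth $4$, it is an integer multiple of $\zeta(2,1,1,1)=\zeta(5)$. So
no such $I(X)$ equals $\zeta_D(\bk)$.

If rational coefficients are allowed, however, summation over $N$ removes the
obstruction in large weight. This is a quick consequence of known relations,
and it explains why Theorem \ref{thm:converse} is stated for the sums
$s_{P,\bk}(N)$.

\begin{prp}\label{prp:depth}
If $\zeta_P(\bk)$ converges and $\abs{\bk}\geq\binom n2+2$, then it is a
$\Q$-linear combination of integrals $I(X)$ of weight $\abs{\bk}$ and depth
$n$.
\end{prp}

\begin{proof}
Put $w=\abs{\bk}$, and let $\mathcal Z_r$ be the $\Q$-span of the MZVs of
weight $w$ and depth exactly $r$. Each of these MZVs is $I(X)$ for a chain $X$.
Since $\zeta_P(\bk)\in\mathcal Z_1+\cdots+\mathcal Z_n$, it suffices to show
that $\mathcal Z_r\subset\mathcal Z_{r+1}$ for $r<n$.

Map the homogeneous polynomials of degree $w-r-1$ onto $\mathcal Z_r$ by
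\[
x_1^{l_1-2}x_2^{l_2-1}\cdots x_r^{l_r-1}\longmapsto\zeta(l_1,\ldots,l_r).
\]
A monomial times $x_1^p+\cdots+x_r^p$ is sent to a sum
$\sum_i\zeta(l_1,\ldots,l_i+p,\ldots,l_r)$ with $l_1\geq2$. Such a sum lies in
$\mathcal Z_{r+1}$. For $p\geq2$, this follows by comparing the harmonic and
shuffle expansions of $\zeta(p)\zeta(l_1,\ldots,l_r)$. For $p=1$, it follows
from Hoffman's relation \cite[Theorem 5.1]{H}. Finally, the ideal generated by
the power sums contains all homogeneous polynomials of degree greater than
$\binom r2$, the top degree of the coinvariant algebra of the symmetric group.
Our hypothesis gives $w-r-1>\binom r2$ for $r<n$.
\end{proof}

\begin{rem}
We do not know whether the bound in Proposition \ref{prp:depth} can be replaced
by one linear in $n$. Nor do we classify the indices with a poset expression
outside the cases of Theorem \ref{thm:converse}. The cyclic diagrams of
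\cite{FLY} do not in general come from a poset $P$ as in \S1, and are not
treated here.
\end{rem}

\end{document}
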